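# Minimal Universal Freezing Cellular Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** A cellular automaton is *freezing* if its cells can only move downwards in some order on the states. Becker, Maldonado, Ollinger and Theyssier showed that one two-dimensional freezing automaton can simulate all the others, using 5 states with the von Neumann neighborhood or 4 states with the Moore neighborhood. We lower these numbers to 3 and 2, and both are optimal. In every dimension $d\ge2$, two states and a neighborhood of $d+2$ cells suffice, which is again optimal. For every neighborhood, we determine whether a universal freezing automaton exists and how many changes per cell it needs. We also answer two questions of those authors negatively: Life without Death is not universal for freezing automata, and the class of bounded-change automata has no universal element.

## 1 Introduction

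A cellular automaton (CA) is intrinsically universal for a class if it reproduces every member of the class after a rescaling of space and time. The search for the smallest such automata goes back to Banks [2] and is still unfinished in dimension 1 [12]. We consider this problem for freezing CA (FCA). This class was introduced in [7] to describe irreversible processes such as crystal growth, and is surveyed in [13, 15].

Becker, Maldonado, Ollinger and Theyssier [1] proved that universal FCA exist. In the plane, their automata have 5 states for the von Neumann neighborhood and 4 states for the Moore neighborhood. They also excluded dimension 1, monotone rules, and two-dimensional von Neumann rules with one change per cell. We know of no later improvement of these bounds. A recent universality theorem for synchronous tile assembly [3] concerns a related model, under a different notion of simulation.

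Our main result, Theorem 1, brings both state counts down to their exact values, 3 and 2, and extends the analysis to arbitrary neighborhoods. One universal rule is particularly short: on states $\{0,1\}$, a $1$ survives if and only if an odd number of its east, north-west and south-west neighbors are in state $1$, and a $0$ never changes.

Two questions left open in [1] are settled by Theorems 8 and 9. The first concerns Life without Death [8], and the second concerns bounded-change CA. Theorem 8 also shows that the two-state three-dimensional rule proposed in the proof sketch of [1, Theorem 3] is not universal. The statement of that theorem is nevertheless true, and we prove it with another rule.

Section 2 fixes the terminology and states the main theorem. Section 3 presents the constructions and Section 4 the impossibility results. The proofs are in the appendices.

## 2 Definitions

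A CA of dimension $d$ has a finite state set $Q$, a finite neighborhood $N\subset\mathbb Z^d$ containing $0$, and a local rule $f:Q^N\to Q$. It acts on configurations by $F(c)_z=f(c|_{z+N})$. It is:

- *freezing* if $F(c)_z\le c_z$ always holds, for some order on $Q$;
- *$k$-change* if no cell changes more than $k$ times in any orbit;
- *bounded-change* if it is $k$-change for some $k$;
- *convergent* if every cell changes finitely often in every orbit.

An FCA with $q$ states is $(q-1)$-change. The von Neumann neighborhood is $\mathrm{VN}_d=\{0,\pm e_1,\dots,\pm e_d\}$, and the Moore neighborhood is $\{-1,0,1\}^2$. Distances are taken in the maximum norm, and $\sigma^z$ is the shift by $z$.

**Definition 1.** A CA $U$ *simulates* a CA $F$ of the same dimension if there are $T\ge1$, $m\in\mathbb Z_{>0}^d$ and a continuous injective map $\phi$ on configurations such that
$$\phi\circ F=U^T\circ\phi,\qquad \phi\circ\sigma^z=\sigma^{mz}\circ\phi\quad(z\in\mathbb Z^d),$$
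where $mz$ is the coordinatewise product. We call $U$ *universal* if it simulates every FCA of its dimension.

This is the context-sensitive simulation of [1]. Call $mz+\prod_i[0,m_i)$ the block $z$. By compactness, there is a radius $R$ such that:

- **(L1)** block $z$ of $\phi(c)$ depends only on the cells of $c$ within distance $R$ of $z$;
- **(L2)** $c_z$ is determined by the blocks of $\phi(c)$ within distance $R$ of $z$.

The *steps* of $N$ are the elements of $S=-(N\setminus\{0\})$, so that a cell $z$ reads the cells $z-s$ for $s\in S$. A set of vectors is *spanning* if its nonnegative combinations fill $\mathbb R^d$. A *positive basis* is a minimal spanning set. We call $N$ *planar* if $d=2$ and $N\subseteq\{0,\pm u,\pm v,\pm(u+v)\}$ for some independent $u,v\in\mathbb Z^2$. Thus $\mathrm{VN}_2$ and the hexagonal neighborhood are planar, while the Moore neighborhood is not.

**Theorem 1.** *A universal FCA with neighborhood $N\subset\mathbb Z^d$ exists if and only if $d\ge2$ and $N$ is spanning. Suppose that this holds.*

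1. *If $N$ is planar, the least possible number of states is 3 and the least possible number of changes is 2.*
2. *If $N$ is not planar, one change is enough.*
3. *Two states are enough if $N$ is not covered by $\max(d,3)$ lines through the origin, and also if $d\ge3$ and $N=-N$.*

## 3 Constructing Minimal Universal FCA

A freezing simulator cannot erase anything, yet $\phi(c)$ must not depend on the history that led to $c$. We solve this problem once, in an abstract network, and then draw the network on the grid. From [1] we borrow the unary coding of states, the single-use wires, and the use of one detector per neighborhood pattern. The saving in states comes from needing only one kind of gate, and from using spent wire as the background.

**Parity networks.** A *network* is a directed graph with a free action of $\mathbb Z^d$ and finitely many vertex orbits, in which every vertex has in-degree 1 (a *relay*) or 3 (a *gate*). Vertices hold bits, which evolve by
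$$G(x)_v=x_v\cdot\Big(\sum_{u\to v}x_u \bmod 2\Big).$$
A configuration is *sound* if $x_v\ge x_u$ whenever $u\to v$ and $v$ is a relay. In a sound configuration every relay copies its predecessor, and the next configuration is sound too. A network simulates a CA as in Definition 1, with $m=(1,\dots,1)$ and all $\phi(c)$ sound. A relay of out-degree 2 is a *fork*.

**Lemma 1.** *Every FCA is simulated by a network in which each vertex has in- and out-degrees $(1,1)$, $(1,2)$ or $(3,1)$.*

**Routing.** Parity gates need exact timing. We obtain it by adjusting lengths in $\mathbb R^d$ before passing to the grid. Let $D\subset\mathbb Q^d\setminus\{0\}$ be finite and spanning. A *$D$-path* is a polygonal path with rational corners, whose segments are vectors $\lambda_is_i$ with $s_i\in D$ and $\lambda_i>0$. Its *length* is $\sum_i\lambda_i$.

**Lemma 2.** *Let $d\ge2$. Consider a $\mathbb Z^d$-periodic directed graph with finitely many orbits of vertices and arcs, embedded in $\mathbb R^d$ with rational vertices and polygonal arcs. Suppose that every arc starts and ends in a direction of $D$. Then the arcs can be redrawn as $D$-paths, keeping these directions, so as to form a periodic embedding. After that, the length of any one orbit of arcs can be increased by any positive rational.*

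**Twins.** On the grid, a cell may read a wire cell that it should ignore. Modulo 2, this is cured by making it read the same bit a second time. We therefore add *twins*, which are extra cells that duplicate a relay. This lets us use the following rules. For a set of steps $B$, let $P_{B,q}$ have states $\{0,\dots,q-1\}$ and
$$P_{B,q}(c)_z=\begin{cases}c_z-1&\text{if }c_z>0\text{ and }c_z+\sum_{s\in B}c_{z-s}\text{ is odd},\\ c_z&\text{otherwise.}\end{cases}$$

**Theorem 2.** *Let $B\subset\mathbb Z^d$ be a positive basis.*

- *(a) If $d=2$ and $B=\{u,v,w\}$ with $u+v+w\ne0$, then $P_{B,2}$ is universal.*
- *(b) If $d=2$ and $B=\{u,v,w\}$ with $u+v+w=0$, then $P_{B,3}$ is universal.*
- *(c) If $d\ge3$ and $B$ is not covered by $d$ lines through the origin, then $P_{B,2}$ is universal.*

The rule in the introduction has $B=\{(-1,0),(1,1),(1,-1)\}$. For $d\ge3$ one may take $B=\{e_1,\dots,e_d,-\sum_i e_i\}$. These rules have two states and $d+2$ neighborhood cells. No spanning neighborhood is smaller.

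**Von Neumann neighborhoods.** Here every adjacency works in both directions, so we use other rules. In the plane, the *context* of a cell is the word formed by its north, east, south and west neighbors. Let $V_2$ have states $\{0,1,2\}$ and only the following changes:

- $1\to0$ if at most one neighbor is nonzero, or the context is $2210$, $2012$, $0212$, $0121$ or $1012$;
- $2\to0$ if the neighbors sum to at most 1, or exactly two are nonzero and these are equal, or the context is $2100$ or $1200$;
- $2\to1$ if the context is $1120$ or $1102$.

**Theorem 3.** *The three-state FCA $V_2$ is universal.*

For $d\ge3$, let $V_d$ have states $\{0,1\}$ and neighborhood $\mathrm{VN}_d$. Let $A$ be the set of directions in which a cell has a neighbor in state $1$. The cell changes from $1$ to $0$ exactly when one of the following holds:

- (i) $|A|\le1$;
- (ii) $A=\{e_1,e_2,e_3\}$;
- (iii) $-e_i\notin A$ and $\pm e_j,\pm e_k\in A$, for some $\{i,j,k\}=\{1,2,3\}$.

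**Theorem 4.** *For $d\ge3$, the two-state FCA $V_d$ is universal.*

Both theorems hold, with the same proofs, when the $e_i$ are replaced by any independent integer vectors. The last construction does not try to save states.

**Theorem 5.** *If $d\ge2$ and $N$ is spanning and not planar, some 1-change FCA with neighborhood $N$ is universal.*

## 4 Obstacles to Universality

**Dimension and direction.** For freezing simulators, the first part of the next statement is [1, Theorem 5]. Our proof counts messages, as in the communication bounds of [7, 13].

**Theorem 6.** *No bounded-change CA of dimension 1 is universal. No CA with a non-spanning neighborhood is universal.*

**Planarity.** The argument of [1, Theorem 6] follows paths of changing cells in the von Neumann grid. Related crossing obstructions are known for sandpiles [6, 11]. A general planar neighborhood splits the grid into several independent planes, so we apply that argument to more signals than there are planes.

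**Theorem 7.** *No 1-change CA with a planar neighborhood is universal.*

**Convex rules.** Name the states of a two-state FCA so that the only possible change is $1\to0$. Call the FCA *convex* if, whenever two neighborhood patterns $p\ge p''$ both cause this change, so does every pattern $p'$ with $p\ge p'\ge p''$. Examples are the rules in which a $1$ changes when it sees exactly $k$ zeros. These include Life without Death (Moore neighborhood, $k=3$) and the three-dimensional rule of [1] ($\mathrm{VN}_3$, $k=2$).

Under such a rule, a cell that misses its opportunity to change never gets another one, and so it keeps a record of the past. We combine this observation with the local comparison of codes used against monotone rules in [1, Theorem 7].

**Theorem 8.** *No convex two-state FCA is universal. In particular, Life without Death is not universal.*

**Beyond freezing.** The order on states cannot be replaced by a bound on the number of changes.

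**Theorem 9.** *For $d\ge2$, no convergent CA simulates all 1-change CA of dimension $d$. In no dimension does a bounded-change CA simulate all bounded-change CA.*

The proof uses recursive enumerability, a known tool for excluding maximal elements in simulation orders (see [5]). It also uses a bouncing head like that of the shrinking zone construction in [13].

## 5 Perspectives

- Our results leave the least number of *states* undetermined for some non-planar neighborhoods covered by $\max(d,3)$ lines, such as $\{0,\pm e_1,\pm2e_1,\pm e_2\}$. Is it always 2?
- Theorems 8 and 9 rely on injective codings. Does Life without Death become universal if a configuration may have several codes?

## References

1. F. Becker, D. Maldonado, N. Ollinger, G. Theyssier. Universality in freezing cellular automata. CiE 2018. We refer to the version arXiv:1805.00059.
2. E. R. Banks. Universality in cellular automata. SWAT 1970.
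3. F. Becker, P. Drake, B. Durbin, N. Ollinger, B. Orlina, M. J. Patitz. The rhythm of the tiles: narrow and low temperature computation and simulation in synchronous tile self-assembly. arXiv:2610.17112.
4. C. Davis. Theory of positive linear dependence. *Amer. J. Math.* 76, 1954.
5. M. Delorme, J. Mazoyer, N. Ollinger, G. Theyssier. Bulking II: classifications of cellular automata. *Theoret. Comput. Sci.* 412, 2011.
6. A. Gajardo, E. Goles. Crossing information in two-dimensional sandpiles. *Theoret. Comput. Sci.* 369, 2006.
7. E. Goles, N. Ollinger, G. Theyssier. Introducing freezing cellular automata. AUTOMATA 2015.
8. D. Griffeath, C. Moore. Life without Death is P-complete. *Complex Systems* 10, 1996.
9. A. Madhavan, T. Sherwood, D. Strukov. Race logic: a hardware acceleration for dynamic programming algorithms. ISCA 2014.
10. W. F. McColl. Planar crossovers. *IEEE Trans. Comput.* C-30, 1981.
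11. V.-H. Nguyen, K. Perrot. Any shape can ultimately cross information on two-dimensional abelian sandpile models. AUTOMATA 2018.
12. N. Ollinger, G. Richard. Four states are enough! *Theoret. Comput. Sci.* 412, 2011.
13. N. Ollinger, G. Theyssier. Freezing, bounded-change and convergent cellular automata. *Discrete Math. Theor. Comput. Sci.* 24(1), 2022.
14. R. M. Robinson. Undecidability and nonperiodicity for tilings of the plane. *Invent. Math.* 12, 1971.
15. G. Theyssier. Cold dynamics in cellular automata: a tutorial. arXiv:2206.08139.

## 6 Appendices

### 6.1 Proof of Lemma 1

**A circuit of decreasing functions.** Number the states of $F$ as $1,\dots,q$ so that they never increase. Call a Boolean function $g$ of the configuration *decreasing* if $g\circ F\le g$. The *bits* $[c_z\ge i]$, for $1\le i\le q+1$, are decreasing. So are products and disjunctions of decreasing functions.

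Fix a bit $x=[c_z\ge i]$. For a pattern $p\in Q^N$ placed at $z+N$, let $A_p$ be the product of the bits equal to 1 in $p$, and let $B_p$ be the disjunction of those equal to 0. Both families are nonempty. The pattern occurs exactly when $A_p=1$ and $B_p=0$. For each $p$ with $f(p)<i$, put
$$t_p=x\oplus xA_p\oplus xA_pB_p=x\cdot[c|_{z+N}\ne p].$$
Then $x\circ F=x\prod_p t_p$. Moreover $t_p\circ F\le x\circ F\le t_p$, so $t_p$ is decreasing.

Since $g\vee h=g\oplus h\oplus gh$, the bits of $F(c)$ are computed from those of $c$ by a periodic circuit of binary products and ternary sums modulo 2, in which *every node computes a decreasing function*. Insert copy nodes to arrange the circuit in layers $0,\dots,\ell$, with $\ell\ge2$, each reading only the previous one. Layer 0 holds the inputs, layer 1 copies them, and layer $\ell$ holds the outputs. We keep only nodes that lead to an output.

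**Modules.** Replace a copy node by a relay and a sum node by a gate, joined to each input by a path of length 3. Replace a product $gh$ by two gates $a$ and $o$, where $o$ is the output:

- $a$ receives a path of length 1 from $g$, and paths of lengths 2 and 3 from $h$;
- $o$ receives a path of length 2 from $g$, and paths of lengths 1 and 2 from $a$.

Computing with arrival times in this way is in the spirit of race logic [9]. A module is *at rest* if its output and its gates hold the value of the node, and each inner path vertex holds the value of the source of its path. This state is stable while the inputs stay fixed.

Suppose that a module is at rest for $c$, and that at time 0 its inputs switch to their values for $F(c)$. We claim that its output does not change before time 3, and that at time 3 it is at rest for $F(c)$.

For copies and sums this holds because the node is decreasing. For a product, the only case to check is $g=h=1$ initially.

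- If $g$ drops, then $a$ drops at time 1. The sums read by $o$ at times $1,2,3$ are $3,1,0$.
- If only $h$ drops, then $a$ drops at time 2. These sums are $3,3,2$.

In both cases $o$ drops at time 3, and all path vertices are up to date by then.

Now identify layer 0 with layer $\ell$. Define $\phi(c)$ by putting every module in its rest state for $c$. The inputs of layer 1 then hold the bits of $F(c)$, so that layer is at time 0 of the claim. Applying the claim layer by layer gives $G^{3\ell}\phi(c)=\phi(F(c))$. The configuration $\phi(c)$ is sound and depends locally on $c$. The outputs of layer 1 determine $c$.

**Stretching.** To *stretch* a network by $L$, replace each arc by a path of length $L$, and give the new relays the state of the source of the arc. The old vertices then perform one step at time 1, and the new values fill the paths by time $L$. Until then the old vertices read unchanged inputs, so they do not change again. The simulation is thus preserved, with $T$ multiplied by $L$. Furthermore:

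$$\text{a new relay at distance } j \text{ from its source changes only at times}\equiv j+1 \pmod L. \tag{1}$$

New relays at equal distance from the same source always agree. For large $L$ we may therefore merge the beginnings of the paths leaving each vertex into a tree of forks, whose root has out-degree 1. This gives the required degrees. ∎

### 6.2 Proof of Lemma 2, and the drawing procedure

Every rational vector $y$ is a nonnegative rational combination of $D$ with coefficients $O(|y|)$. Hence a polygonal path with rational ends can be approximated arbitrarily well by a $D$-path with the same ends.

On each arc, keep short initial and final segments, and approximate the remaining part. That part is at positive distance from the vertices and from the other arcs, so close approximations create no intersection between different arcs. Erase the loops of each new arc. What remains is a simple $D$-path with the same initial and final directions. All this is done periodically.

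To lengthen an arc, take a small ball with rational center that meets the drawing only in a diameter lying on this arc. Replace the middle of the diameter by a long simple zigzag inside the ball, and turn it into a simple $D$-path as above. A close enough approximation is still long, so the rational gain in length $\delta$ can be made arbitrarily large. Shrinking the detour towards the center by a rational factor gives any rational gain in $(0,\delta]$. ∎

**Drawing a network.** Theorems 2 to 5 all use the following procedure. Draw the network of Lemma 1 periodically and in general position. For $d\ge3$ there are no crossings. For $d=2$ there are finitely many per period, and we treat them as vertices when applying Lemma 2.

We may prescribe distinct rays along which the arcs reach and leave each gate and fork. We may also prescribe two independent directions for the strands of each crossing. Cyclic order in the plane is no obstacle, because the inputs of a gate are interchangeable, as are the outputs of a fork and the two strands of a crossing. Vertices of degrees $(1,1)$ are traversed in a straight line.

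Apply Lemma 2. Lengthen the pieces so that, at every crossing, the two strands are at different distances from their sources. This only requires avoiding finitely many nontrivial linear equations. Then lengthen the last piece of each network arc so that all these arcs have equal length.

Finally, scale by a large and sufficiently divisible integer $M$. The arcs become lattice paths of a common length $L$, and their cells represent the vertices of the network stretched by $L$. For large $M$:

- every ball of a given fixed radius sees part of a single *picture*, namely a line, a turn, a fork, a gate or a crossing;
- by (1), the two vertices at a crossing never change at equal or consecutive times.

Each construction assigns states to the cells of each picture, as functions of the nearby vertex states. All other cells are in the least state and never change. It then suffices to check, picture by picture, that one step of the CA performs one step of the stretched network. The coding is injective because each vertex of the original network can be read in its own cell.

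**Sliding.** Suppose that crossings use the directions $u,v$, and that some step $w$ is outside $\mathbb Zu+\mathbb Zv$. Using auxiliary vertices, prescribe a segment of direction $w$ just before and just after each crossing, on its $v$-strand. After scaling, translate the part between these segments by $w$. One segment gains a step and the other loses one, so the total length is unchanged. The crossing picture now consists of the disjoint sets $\mathbb Zu$ and $w+\mathbb Zv$.

### 6.3 Proof of Theorem 2

Each cell of the drawing holds the state of its vertex. Call a pair $z-s\to z$ of such cells, with $s\in B$, *parasitic* if it is not an arc of the drawing. We add twins so that each twin reads only the predecessor of the relay it duplicates, and all unwanted readings cancel in pairs. The rule then performs the step of the network.

**Three steps in a plane.** Let $B=\{u,v,w\}$ and route with $D=B$. The integer relations on $B$ are the multiples of one relation
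$$n_uu+n_vv+n_ww=0$$
with positive coefficients. Consider a picture made of incoming rays $-\mathbb Ns$ and outgoing rays $\mathbb Ns$. A parasitic pair gives a nontrivial relation $\alpha s+s''=\beta s'$, with $s,s',s''\in B$. This forces $s,s',s''$ to be distinct and $n_{s''}=1$, and the pair is
$$n_ss\;\longrightarrow\;-n_{s'}s'. \tag{2}$$
In particular, lines have no parasitic pair.

*Turns and gates.* Gates use all three incoming rays. Name the steps so that the outgoing one is $u$. If $n_v,n_w\ge2$, there is nothing to do. Otherwise, say $n_w=1$, and take coordinates $u=(1,0)$, $v=(0,1)$, $w=(-p,-r)$. The picture is contained in $\mathbb Z(1,0)\cup\mathbb N(0,-1)\cup\mathbb N(p,r)$.

- If $r\ge2$, the only possible parasitic pair is $(p,0)\to(0,-r)$. Put a twin of $(p,0)$ at $(-1,-r)$. The cells adjacent to it through $\pm B$ are $(p-1,0)$, $(0,-r)$, $(-2,-r)$, $(-1,-r\pm1)$ and $(-1-p,-2r)$. It reads the first and is read by the second. The others are outside the picture.
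- If $r=1$, the possible parasitic pairs go from $(p,0)$ to $(0,-1)$ and to $(p,1)$. Put twins of $(p,0)$ at $(-1,-1)$ and $(p-1,1)$. Within the picture, both read only $(p-1,0)$. The first is read by $(0,-1)$, the second by $(p,1)$, and both by $(-1,0)$. No other cell of the picture reads them.

*Forks.* Name the steps so that $n_w$ is largest. If $n_w\ge2$, enter by $u$ and leave by $u$ and $v$. By (2) there is no parasitic pair. If all coefficients are 1, enter by $w$ and leave by $u$ and $v$. The two parasitic pairs $u\to-w$ and $v\to-w$ cancel.

**Crossings in case (a).** Here we may assume $n_w\ge2$. The group generated by $B$, taken modulo $\mathbb Zu+\mathbb Zv$, is cyclic of order $n_w$. Steps $u,v$ preserve the class of a cell, and step $w$ raises it by 1. By sliding, a crossing consists of $\mathbb Zu$ in class 0 and $w+\mathbb Zv$ in class 1.

The pair $0\to w$ is parasitic. Put a twin of $0$ at $w-u$. It reads $-u$ and is read by $w$. If $n_w\ge3$, there is no other unwanted reading.

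If $n_w=2$, there is exactly one more parasitic pair, $w+n_vv\to-n_uu$. Put a twin of $w+n_vv$ at $-n_uu-v$. It reads $w+(n_v-1)v$ and is read by $-n_uu$. Within its own class, each twin is adjacent only to its intended reader. Through the step $w$, the twins lead to $-(n_u+1)u-n_vv$ and $w-n_uu-v$. These cells are neither on the lines nor twins. This proves (a).

**Crossings in case (b).** Before applying Lemma 2, replace each crossing by the classical planar circuit of three sums (see [10]). The strands enter at vertices $X,Y$ and leave at $X',Y'$. There are two inner vertices $Z,Z'$. The arcs
$$X\to Z,\quad Y\to Z,\quad Z\to Z',\quad Z'\to X',\quad Z'\to Y'$$
are given a common length $\lambda$, and the arcs $X\to Y'$ and $Y\to X'$ are given length $3\lambda$. The circuit counts for $3\lambda$ in the length of each strand. We arrange that $X$ and $Y$ are at different distances from their sources. A vertex with two inputs uses the gate picture with one ray omitted.

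After scaling, let $x_j,y_j$ be the states of the stretched network $j$ steps after $X,Y$. Consider a cell at depth $j$ in the circuit. It holds the integer $x_j+y_j$ if it lies between $Z$ (included) and $X'$ or $Y'$ (excluded). The other cells on arcs leaving $X$ hold $x_j$, and so does $X'$. Likewise, the other cells on arcs leaving $Y$ hold $y_j$, and so does $Y'$.

For each of these cells and their twins, the intended next value is congruent modulo 2 to the sum that the cell reads. By (1), $x_j$ and $y_j$ never drop together, so this value is the current one or is smaller by 1. Hence $P_{B,3}$ produces it. This proves (b).

**Case (c).** By minimality, no vector of $B$ is a nonnegative combination of the others. Therefore a relation involving at most three vectors of $B$ has coefficients of one sign. Call $u\in B$ *paired* if $B$ contains a negative multiple $u'$ of it. Let $B_0$ be the set of unpaired vectors. It is nonempty, since otherwise $B$ would consist of $d$ pairs. We need three facts.

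1. *There is a relation on $B_0$ with all coefficients positive.* Take such a relation on $B$. If a pair contributed a nonzero amount, say a positive multiple of $u$, then $u'$ would be a nonnegative combination of other vectors. So every pair contributes zero. In particular, $|B_0|\ge3$.
2. *The plane of two vectors of $B_0$ contains at most one more vector of $B$, and then the three positively span that plane.* A third vector gives a positive relation, which makes any fourth one redundant.
3. *If $u$ is paired and $v\in B_0$, their plane meets $B$ in $\{u,u',v\}$.* A further vector $s$ would be collinear with neither $u$ nor $v$. One of the relations on $\{s,v,u\}$ and $\{s,v,u'\}$ would then have mixed signs.

A step outside a plane cannot join two cells of that plane. By fact 2, a turn within $B_0$ thus has no parasitic pair or is one of the turns treated above. If $B_0$ contains three coplanar vectors, use the gates and forks above. Otherwise build them from any three vectors of $B_0$, and fact 2 excludes parasitic pairs.

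It remains to move in the paired directions. Fix $v\in B_0$ and a large integer $K$, and route with
$$D=B_0\cup\Big\{\frac{u+2Kv}{2K+1}: u\text{ paired}\Big\}.$$
This set is spanning by fact 1. After scaling, realize a segment in a new direction by repeating $K$ steps $v$, one step $u$, and $K$ steps $v$. Lengths are preserved.

As $K$ grows, the new directions tend to $v$, so they stay away from the opposite of every direction of $D$. For large $K$, and then large $M$, the only new picture is therefore $-\mathbb Nv\cup(u+\mathbb Nv)$. By fact 3, it has a parasitic pair only when $u'=-u$, and this pair is $u\to0$. A twin of $u$ at $-u$ cancels it, since this twin reads only $0$ and is read only by $0$. There are no crossings, so (c) follows. ∎

### 6.4 Proof of Theorem 3

Route with $D=\{\pm e_1,\pm e_2\}$. A cell holds the state of its vertex, with the following exceptions.

- The center of a fork holds twice its vertex state.
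- A gate at the origin has inputs from the west, north and east, and its output to the south. The input cells at distances 1 and 2 hold twice their vertex states. We put twins of $(-1,0)$, $(0,1)$, $(1,0)$ at $(-2,-1)$, $(1,2)$, $(2,-1)$ respectively.
- At a crossing, a strand $(x_i)$ runs east and a strand $(y_i)$ runs north, meeting at index 0. The $3\times3$ square centered there holds

$$\begin{matrix}2x_0&y_1&0\\ 2x_{-1}&x_0+y_0&x_1\\ 0&2y_{-1}&2y_0.\end{matrix}$$

By soundness, while a vertex is in state 1, so are the relays that it feeds. The following table thus lists all contexts that a nonzero cell can have. Coordinates refer to the crossing.

| Cell | State | Must stay | Must drop |
|---|---|---|---|
| ordinary wire cell | 1 | two nonzero neighbors | one nonzero neighbor |
| fork center | 2 | nonzero neighbors 1, 1, 1 | nonzero neighbors 1, 1 |
| gate center | 1 | 2212, 2010, 0210, 0012 | 2210, 2012, 0212, 0010 |
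| gate input at distance 2 | 2 | nonzero neighbors 1, 2, 2 | nonzero neighbors 2, 2 |
| gate input at distance 1 | 2 | a 2, alone or opposite a 1 | neighbors sum to at most 1 |
| twin at a gate | 2 | a single 2 | 0000 |
| $(-1,0)$ | 2 | 2101, 2201 | 2100, 2200 |
| $(0,-1)$ | 2 | 1210, 2210 | 1200, 2200 |
| $(-1,1)$ | 2 | 0120, 0020 | 0100, 0000 |
| $(1,-1)$ | 2 | 1002, 0002 | 1000, 0000 |
| $(1,0)$ | 1 | 0122, 0101 | 0121, 0100 |
| $(0,1)$ | 1 | 1022, 1010 | 1012, 1000 |
| $(0,0)$ | 2 | 1122 | 1120, 1102 (to state 1) |
| $(0,0)$ | 1 | 1120, 1020, 1102, 0102 | 1000, 0100 |

Drops are to state 0 unless indicated. The context $1100$ does not occur at the center of the crossing, because it would make $x_0$ and $y_0$ change at equal or consecutive times. Every entry agrees with the definition of $V_2$. ∎

### 6.5 Proof of Theorem 4

Route with $D=\{\pm e_i\}$, and let each cell hold the state of its vertex. A gate is entered by the steps $e_1,e_2,e_3$ and left by $e_1$. A fork is entered by $e_1$ and left by $e_1,e_2$.

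Both are equipped in the same way. Place the center at the origin and work in the first three coordinates. Each of $e_2,e_3$ that is not on an outgoing ray becomes a twin of $e_1$. The following *constant* cells are set to 1:

- the 20 cells of $\{-1,0,1\}^3$ with at least two nonzero coordinates;
- the square $\{-3,-2\}\times\{-2,-1\}\times\{-1\}$.

We check each kind of cell in state 1.

An ordinary wire cell has its successor in state 1. By (i), it drops exactly when its predecessor is 0.

A used cell $\pm e_i$ has four constant lateral neighbors. Only (iii) with this index $i$ can apply, so it too copies its predecessor.

At the center, $A$ contains $e_1,e_2,e_3$. It drops by (ii) if no input is 1, and by (iii) if exactly two are. With one or three inputs equal to 1, no clause applies.

A constant cell has at least two constant neighbors, and its set $A$ contains at most one pair of opposite directions. This excludes (i) and (iii). For (ii), note that an edge midpoint of the cube has two opposite constant neighbors, and that the cells of the square have $e_3\notin A$. Among the corners, only $(-1,-1,-1)$ has $e_1,e_2,e_3\in A$, and it also has $-e_1\in A$ thanks to the square. So constant cells never change. ∎

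### 6.6 Proof of Theorem 5

The states are the subsets of $S$. A cell $z$ in state $A\neq\emptyset$ changes to $\emptyset$ when the number of $s\in A$ with $c_{z-s}\neq\emptyset$ is even. This FCA is 1-change.

Route with $D=S$. A vertex in state 1 is represented by the set of steps through which its inputs arrive, and a vertex in state 0 by $\emptyset$. The rule then performs the step of the network, provided that distinct vertices occupy distinct cells.

Suitable rays exist. A fork is entered by some step $u$, and left by $u$ and a step independent of $u$. A gate is entered by three vectors of a positive basis $B\subseteq S$. Some vector of $B$ is a negative multiple of none of these three, since otherwise the three would be matched in pairs. This vector serves as the outgoing step.

For $d=2$, sliding separates the strands of crossings, unless every independent pair in $S$ generates a lattice containing $S$. Suppose that this is the case, and take coordinates in one such pair. Then any two steps have determinant $0$ or $\pm1$. Hence all coordinates lie in $\{0,\pm1\}$, and $S$ cannot meet both $\{\pm(1,1)\}$ and $\{\pm(1,-1)\}$. So $N$ is planar, contrary to the hypothesis. ∎

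### 6.7 Proof of Theorem 6

Let $U$ be a one-dimensional $k$-change CA of radius $r\ge1$. Let $F$ have $K>kr$ binary layers, each with the rule $x_i\mapsto x_ix_{i+1}$, and suppose that $U$ simulates $F$. For $j\in\{1,\dots,n\}^K$, let layer $l$ of $c^j$ be zero exactly on $[R+r+j_l,\infty)$. By (L1), all codes $\phi(c^j)$ agree on the cells below $r$.

Put $t=n+2R+r+1$. Up to time $Tt$, the cells $0,\dots,r-1$ have $O(n^{kr})$ possible histories. Such a history determines all negative cells at time $Tt$. By (L2), these determine $F^t(c^j)$ at the positions below $-R$, and hence determine $j$. So $n^K=O(n^{kr})$, which is false.

Now let $N$ be non-spanning. Some nonzero linear form $\theta$ is nonnegative on $S$. If two configurations differ in finitely many cells, their $U$-orbits therefore differ only within a fixed half-space $\{\theta\ge-C\}$. Let $F$ be the binary rule in which 0 spreads to all von Neumann neighbors. Compare the all-1 configuration with one that has a single 0. Their codes differ in finitely many cells, but their $F$-orbits eventually differ at any given cell. This contradicts (L2). ∎

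### 6.8 Proof of Theorem 7

Let $U$ be 1-change with $N\subseteq\{0,\pm u,\pm v,\pm(u+v)\}$. On each coset of $\mathbb Zu+\mathbb Zv$, the straight edges given by these vectors form a plane triangulation. Choose $K$ larger than the number of cosets.

Let $F$ have $K$ binary layers, where layer $j$ follows $x_z\mapsto x_zx_{z-v_j}$ with $v_j=(1,j)$. Suppose that $U$ simulates $F$. For large $n$, put $t_j=jn^2$, and let layer $j$ of $c$ have a single zero, at $-t_jv_j$. At time $t$, the only change in this layer is at $(t-t_j)v_j$. Put $h_j(t)=(t-t_j)mv_j$.

Because $U$ is 1-change, the cells that change during $(Tt,T(t+1)]$ are exactly those where $\phi(F^tc)$ and $\phi(F^{t+1}c)$ differ. By (L1), each lies within a constant distance $C$ of some $h_j(t)$. By (L2), each $h_j(t)$ has such a cell within distance $C$. The constant does not depend on $n$.

If a cell $z$ changes at a time $\tau\ge2$, some cell of $z+N$ changed at time $\tau-1$. Start from a change near $h_j(t_j+n)$, and follow such causes back to time $T(t_j-n)+1$. During this interval, $h_j$ is within $O(n)$ of the origin, while every other $h_i$ is at distance $\Omega(n^2)$. The chain therefore stays near $h_j$. It is a path in one coset that follows the segment $[-n,n]\,mv_j$ from end to end, at bounded distance.

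Two of these $K$ paths lie in the same coset. Their segments cross transversally at the origin, so for large $n$ the paths intersect. By planarity they share a cell. This cell changes in two disjoint time intervals, a contradiction. ∎

### 6.9 Proof of Theorem 1

The existence conditions are necessary by Theorem 6. They are sufficient by items 1 and 2, and item 2 is Theorem 5. For the other items, recall that a positive basis of the plane consists of three vectors, or of two pairs of oppositely directed vectors [4].

If $N$ is planar, a positive basis in $S$ is thus a triple with sum zero, or has the form $\{\pm u,\pm v\}$. Theorem 2(b) or Theorem 3 gives a universal FCA with three states, and hence at most two changes. Theorem 7 excludes one change, and hence two states. This proves item 1.

If $d\ge3$ and $N=-N$, Theorem 4 applies. Finally, suppose that $N$ is not covered by $\max(d,3)$ lines through the origin, and choose a positive basis $B\subseteq S$.

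If $B$ is covered by $d$ such lines, it consists of one pair on each. Take $w\in S$ outside these lines and decompose it along them. Remove from $B$ the vectors pointing in the directions of the nonzero components of $w$, and add $w$. The result is a positive basis that occupies $d+1$ lines. So we may assume that $B$ is not covered by $d$ lines. For $d\ge3$, Theorem 2(c) now applies.

For $d=2$, the set $B$ is a triple. If its sum is zero, take $w\in S$ outside its three lines. Then $-w$ lies in the open cone of two vectors $u,v\in B$, so $\{u,v,w\}$ is a positive basis with nonzero sum. In either case Theorem 2(a) applies. ∎

### 6.10 Proof of Theorem 8

Let $U$ be convex. We first show:

$$\text{if } x\ge y \text{ and their } U\text{-orbits have the same limit, then } U^t(x)\ge U^t(y)\text{ for all }t. \tag{3}$$

It suffices to treat $t=1$. Suppose that $U(x)_z=0$ and $U(y)_z=1$. Then $x_z=y_z=1$, so the pattern of $x$ at $z$ causes a change. Since the limits agree, the pattern of some $U^\tau(y)$ at $z$ also causes a change. As $x\ge y\ge U^\tau(y)$, convexity gives $U(y)_z=0$, a contradiction.

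Define an FCA $F$ with four binary layers $A,B,C,E$, acting along the first coordinate $i$. All configurations below are constant in the other coordinates.

- Zeros spread at speed 1: rightwards in $A$, leftwards in $B$, and both ways in $C$.
- Layer $E$ never changes.
- In addition, $C$ becomes 0 at any cell where $(E,A,B)=(1,0,1)$.

Suppose that $U$ simulates $F$, and take $n>2R$. Define $c$ by
$$E_i=1\iff i=0,\qquad A_i=0\iff i\le-n,$$
$$B_i=0\iff i\ge2n,\qquad C_i=0\iff i\ge10n.$$
Let $c'$ be the same, except that $B_i=0$ exactly for $i\ge n$.

We claim that $\phi(c)\ge\phi(c')$. Let $e$ have the layer $B$ of $c$, with $A=C=1$ and $E=0$ everywhere. On $0<i<10n$, the configuration $c$ agrees with $e$, and $c'$ agrees with $F^n(e)$. Since $U$ is freezing, $\phi(e)\ge\phi(F^ne)$. By (L1), the claim holds on the blocks with $n-R\le i\le2n+R$. On all other blocks the two codes are equal.

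Both $F$-orbits converge to the same configuration $c^\infty$, in which $A=B=C=0$. So both $U$-orbits converge to $\phi(c^\infty)$, and (3) gives
$$\phi(F^{3n}c)\ \ge\ \phi(F^{3n}c')\ \ge\ \phi(c^\infty).$$

In the orbit of $c$, the front of $A$ reaches the origin before that of $B$, so $C_0$ drops at time $n+1$. Hence $F^{3n}c$ agrees with $c^\infty$ on $|i|\le n$. The three codes above therefore coincide on the blocks with $|i|\le R$. By (L2), $C_0=0$ in $F^{3n}c'$.

However, in the orbit of $c'$ both fronts reach the origin together, so $C_0$ stays 1 until time $10n$. This is a contradiction. ∎

### 6.11 Proof of Theorem 9

Let $U$ be convergent. By (L2), every CA that it simulates is convergent. These CA form a recursively enumerable set: given $T$, $m$, $R$ and a local rule for $\phi$, both (L2) and the commutation identity are finite checks.

From a Turing machine $\mathcal M$, we compute a CA that is 1-change if $\mathcal M$ does not halt on the empty input, and is not convergent if it halts. If $U$ simulated all 1-change CA, the non-halting machines would thus be recursively enumerable, which is false. We work in dimension 2. In higher dimensions, apply the same rule independently on parallel planes.

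**Tracks.** Use the standard encoding of computations by tilings [14] to describe rectangles on a blank background. A diagonal signal forces a rectangle with a finite bottom row to be a square. Its rows are successive configurations of $\mathcal M$, starting from the empty input, and the top row must be halting. These conditions are expressed by forbidden $3\times3$ patterns. A *track* is a maximal horizontal run of bottom-row symbols. We obtain the following properties.

- If $\mathcal M$ halts, some configuration without forbidden patterns has a finite track.
- Otherwise, in every configuration, each cell of a track of finite length $n$ is within distance $n$ of the center of a forbidden pattern.

**A 6-change automaton.** Keep these symbols static, and give each track cell a second symbol in $\{l,r,\leftarrow,\rightarrow\}$. Arrows are *heads*. The legal adjacent pairs are $ll$, $lH$, $Hr$ and $rr$, where $H$ is a head. A legal track thus has at most one head.

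A head moves one cell per step, keeping $l$ on its left and $r$ on its right. It reverses in place at an end of the track. Add a permanent state $\bot$, which a cell enters when its Moore neighborhood contains $\bot$, contains an illegal pair, or is a forbidden pattern. This defines a CA $F$ of radius 1. If $\mathcal M$ halts, a head can bounce forever, so $F$ is not convergent.

Suppose that $\mathcal M$ does not halt. Fix a configuration $c$ and a cell $z$. Let $\rho\le\infty$ be the distance from $z$ to the nearest $\bot$ in $F(c)$. If $\rho$ is finite, $z$ is in state $\bot$ from time $\rho+1$ on.

Complete the static layer of $c$ by putting blanks in place of $\bot$. The ball of radius $\rho-1$ around $z$ contains no error, and its track words extend legally to the whole tracks. Up to time $\rho-1$, the cell $z$ is therefore constant or behaves as a cell of a legal track.

If this track has finite length $n$, then $\rho\le n$, so the head reverses at most once in that time. The same bound holds on an infinite track. The head thus visits $z$ at most twice, causing at most four changes. Times $\rho$ and $\rho+1$ add at most two more. Hence $F$ is 6-change.

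**From six changes to one.** Identify the states of $F$ with $\mathbb Z/q$. A cell of the new CA has a static index in $\{0,\dots,5\}$ and a register in $\mathbb Z/q\times\mathbb Z/6$. A *group* consists of six horizontally consecutive cells with indices $0,\dots,5$. Distinct groups are disjoint, and cells outside groups never change.

The sum of the registers of a group is read as a pair (virtual state, pointer). The neighbors of a group at $z$ are the positions $z+(6\alpha,\beta)$ with $|\alpha|,|\beta|\le1$. A position where no group starts has virtual state $\bot$. When $F$ requires the virtual state to change by $\Delta\neq0$, the cell whose index equals the pointer adds $(\Delta,1)$ to its register.

On each coset of $6\mathbb Z\times\mathbb Z$, the virtual states follow an orbit of $F$. Each virtual change advances the pointer by 1, so up to six changes affect distinct cells. The new CA is therefore 1-change if $\mathcal M$ does not halt. Every orbit of $F$ can be represented, so the new CA is not convergent if $\mathcal M$ halts.

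This proves the first assertion. The second follows from it for $d\ge2$, and from Theorem 6 for $d=1$. ∎
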